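\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Sing}{\mathfrak{S}}

\begin{document}

\title{A square, two cubes, and the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_k(A)$ count the positive integers up to $A$ that are not of the form $x^2+y^3+z^k$ with $x,y,z\ge 1$.
Br\"udern proved in 1991 that $E_3(A)\ll_\eps A^{6/7+\eps}$ and $E_4(A)\ll_\eps A^{13/14+\eps}$.
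We prove unconditionally that $E_3(A)\ll_\eps A^{5/6+\eps}$ and $E_4(A)\ll_\eps A^{11/12+\eps}$.
Both exponents lie at the square-root barrier.
The main step is a fourth moment bound for factorable Weyl sums at Farey fractions, in which the large sieve for Dirichlet characters takes the place of information on Hasse--Weil $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\in\{3,4,5\}$, and put
\[
\theta:=\tfrac12+\tfrac13+\tfrac1k-1\in\{\tfrac16,\tfrac1{12},\tfrac1{30}\}.
\]
Let $\nu_k(n)$ be the number of solutions of
\[
x^2+y^3+z^k=n
\]
in positive integers $x,y,z$.
On average, $\nu_k(n)$ has order $n^\theta$, and it is expected to be positive for all large $n$.
We study the number $E_k(A)$ of positive integers $n\le A$ with $\nu_k(n)=0$.

The estimate $E_k(A)=o(A)$ is due to Davenport and Heilbronn \cite{DH} for $k=3$, to Roth \cite{Roth} for $k=4$, and to Vaughan \cite{V80} for $k=5$.
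Br\"udern \cite{Br} proved
\begin{equation}\label{old}
E_3(A)\ll_\eps A^{6/7+\eps},\qquad
E_4(A)\ll_\eps A^{13/14+\eps},\qquad
E_5(A)\ll_\eps A^{29/30+\eps}.
\end{equation}

Such bounds come from estimating a variance.
The diagonal terms in that variance have size $A^{1+\theta}$, and each exceptional $n$ contributes about $A^{2\theta}$.
Thus square-root cancellation on the minor arcs would give the exponent $1-\theta$.
This \emph{square-root barrier} is reached in \eqref{old} only for $k=5$.

The loss for $k=3$ arises in a fourth moment of cubic Weyl sums, taken over arcs of intermediate height.
Through the delta method, this moment is tied to the Hasse--Weil $L$-functions of plane sections of the Fermat cubic surface.
Wang \cite{Wang} showed that, in the delta method for diagonal cubic forms, a conjectural large sieve inequality for such $L$-functions can replace the Riemann hypothesis.
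As a possible unconditional application of these ideas, he proposed using the modularity of elliptic curves to obtain $E_3(A)\ll A^{6/7-\delta}$ for some $\delta>0$; see \cite[\S1]{Wang}.

We remove the loss entirely, for both $k=3$ and $k=4$.

\begin{theorem}\label{main}
Let $k\in\{3,4,5\}$ and $\eps>0$.
Then $\nu_k(n)\ge n^{\theta-\eps}$ for all but $O_\eps(A^{1-\theta+\eps})$ positive integers $n\le A$.
In particular,
\[
E_3(A)\ll_\eps A^{5/6+\eps},\qquad E_4(A)\ll_\eps A^{11/12+\eps}.
\]
\end{theorem}

For $k=5$ this recovers Br\"udern's exponent.
Theorem~\ref{main} rests on a fourth moment estimate, Theorem~\ref{moment}, which holds in every degree $\ell\ge3$.
Its proof uses no automorphic forms and no estimates of Weil or Deligne.
It does require weights on $y$ and $z$, so we get a lower bound for $\nu_k(n)$ and not an asymptotic formula.
We do not prove the large sieve hypothesis of \cite{Wang}, and we obtain nothing new on the six-variable problem studied there.

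\subsection*{Conventions}

We write $e(t):=e^{2\pi it}$ and $G_q:=(\ZZ/q\ZZ)^\times$.
The letter $p$ denotes a prime.
The notation $q\sim R$ means $R<q\le 2R$, and $d\mid q^\infty$ means that each prime factor of $d$ divides $q$.
A star on a sum over characters restricts it to primitive characters.
The $j$-fold divisor function is $\tau_j$.

An estimate containing $\eps$ is asserted for every $\eps>0$, and the value of $\eps$ may change from line to line.
Implied constants may depend on $\eps$, on the degrees, and on the integer $r$ and weight $\omega$ introduced below.

\section{Framework and results}\label{framework}

Fix integers $\ell\ge3$ and $r\ge1$.
Let $P\ge2$ be real, and put $X:=P^{2r}$.

\begin{definition}\label{factorable}
A \emph{factorable Weyl sum} of degree $\ell$ and length $X$ is a sum
\[
f(\alpha)=\sum_{p_1,\dots,p_r\le P}\ \sum_{1\le w\le X^{1/2}}
u_1(p_1)\cdots u_r(p_r)\,v(w)\,e\bigl(\alpha(p_1\cdots p_rw)^\ell\bigr),
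\]
where $u_1,\dots,u_r,v$ are complex-valued functions bounded in modulus by $1$.
\end{definition}

For an exponential sum $f$, let
\[
\mathcal F(Q):=\sum_{q\le Q}\sum_{a\in G_q}\abs{f(a/q)}^4.
\]

\subsection*{Proof framework}

Take $k=\ell=3$ and $X=A^{1/3}$.
In this subsection only, we ignore factors $X^\eps$ and identify short arcs with their centers.
Near a fraction with denominator about $Q$, the generating function for squares has size $(A/Q)^{1/2}$ on an arc of length about $1/A$.
These arcs contribute about $\mathcal F(Q)/Q$ to the variance.
So we need
\begin{equation}\label{need}
\mathcal F(Q)\ll X^{7/2}Q\qquad(X^{1/2}\le Q\le X^{3/2}).
\end{equation}

The divisor bound gives $\mathcal F(Q)\ll X^5$.
For the classical cubic Weyl sum, Br\"udern's Kloosterman refinement \cite{Br} gives $\mathcal F(Q)\ll X^4+X^2Q^2+Q^{7/2}$.
At $Q=X^{10/7}$ both miss \eqref{need} by a factor $A^{1/42}$, which is the gap between the exponents $6/7$ and $5/6$.
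For sums with a factor of adjustable size, the rescaling method of Liu and Zhao \cite{LZ} and of Br\"udern and Wooley \cite[\S4]{BW} gives $\mathcal F(Q)\ll X^4Q^{2/3}$.
This reaches \eqref{need} only at $Q=X^{3/2}$.

We start from the same rescaling.
Write $f(a/q)=\sum_m h(am^3/q)$, where $h$ has length about $Q^{2/3}$.
Instead of treating each $m$ separately, we bound $\abs{f}^2$ by a sum of dilates of $\abs{h}^2$, and expand $\abs{h}^2$ in the characters $\chi$ of $G_q$.
The sum over dilates multiplies the $\chi$-component by $\sum_m\chi^3(m)$.
For most $\chi$ this multiplier is small, by the large sieve.

The other characters are controlled by the \emph{nonnegativity} of $\abs{h}^2$, in two ways.
First, no Fourier coefficient of $\abs{h}^2$ exceeds its mean, so a sparse set of characters carries little mass.
Second, the characters for which $\chi^3$ has small conductor can be summed into averages of $\abs{h}^2$ over large cosets, and these averages can be bounded pointwise.
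In particular, possible exceptional zeros play no role.

\subsection*{Results}

Our main technical result is the following.

\begin{theorem}\label{moment}
Let $f$ be a factorable Weyl sum of degree $\ell$ and length $X$.
For $1\le Q\le X^{\ell/2}$, we have
\[
\mathcal F(Q)\ll X^{1/r+\eps}\bigl(X^4Q^{1-3/\ell}+X^2Q\min(Q^2,X^{\ell/2})\bigr),
\]
uniformly in $u_1,\dots,u_r,v$.
In particular, if $\ell=3$, then $\mathcal F(Q)\ll X^{1/r+\eps}(X^4+X^{7/2}Q)$.
\end{theorem}

We prove Theorem~\ref{moment} in \S\S\ref{ingredients}--\ref{common}; the central step is Proposition~\ref{key}.
In \S\ref{circle} we set up the circle method, and in \S\S\ref{minor}--\ref{major} we treat the minor and major arcs.
Theorem~\ref{main} is deduced in \S\ref{finish}.

\section{Large sieve ingredients}\label{ingredients}

Let $(c_n)_{1\le n\le N}$ be complex numbers, and let $Q\ge1$.
The additive and multiplicative large sieve inequalities \cite[Chapter~7]{IK} state that
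\begin{align}
\sum_{q\le Q}\sum_{a\in G_q}\Bigl\lvert\sum_{n\le N}c_ne(an/q)\Bigr\rvert^2
&\ll(Q^2+N)\sum_{n\le N}\abs{c_n}^2,\label{ALS}\\
\sum_{d\le Q}\ \sideset{}{^*}\sum_{\psi\bmod d}\Bigl\lvert\sum_{n\le N}c_n\psi(n)\Bigr\rvert^2
&\ll(Q^2+N)\sum_{n\le N}\abs{c_n}^2.\label{MLS}
\end{align}
For a single modulus $d$, orthogonality gives
\begin{equation}\label{single}
\sum_{\psi\bmod d}\Bigl\lvert\sum_{n\le N}c_n\psi(n)\Bigr\rvert^2\le(d+N)\sum_{n\le N}\abs{c_n}^2.
\end{equation}

We will often use the fact that the $\ell$th power map has fibers of size $O(q^\eps)$, both on $G_q$ and on its character group.
If $\chi$ is a character modulo $q$ with $\cond(\chi^\ell)=d$, and $q=dd'$, then
\begin{equation}\label{induced}
\chi^\ell=\psi_{d'},\qquad\text{where}\quad \psi_{d'}(n):=\psi(n)\bm 1_{\gcd(n,d')=1},
\end{equation}
for a primitive character $\psi$ modulo $d$.
Given $q$ and $\psi$, there are $O(q^\eps)$ such $\chi$.

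\begin{lemma}\label{basic}
Let $1\le Y\le X$ and $\abs{c_y}\le\tau_{r+1}(y)$.
For $b\in\ZZ/q\ZZ$, put
\begin{equation}\label{hq}
h_q(b):=\sum_{y\le Y:\ \gcd(y,q)=1}c_y\,e(by^\ell/q).
\end{equation}
Let $1\le q,Q\le 2X^{\ell/2}$.
\begin{enumerate}
\item If $d\mid q$ and $b\in\ZZ$, then
\[
\sum_{b'\bmod q:\ b'\equiv b\bmod d}\abs{h_q(b')}^2\ll X^\eps Y(q/d+Y).
\]
\item We have
\[
\sum_{q\le Q}\sum_{b\in G_q}\abs{h_q(b)}^4\ll X^\eps(Q^2+Y^\ell)Y^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By orthogonality, the sum is $O(X^\eps q/d)$ times the number of pairs $y,y'\le Y$, coprime to $q$, with $y^\ell\equiv y'^\ell\bmod q/d$.
Given $y$, there are $O(X^\eps(1+Yd/q))$ choices for $y'$.

(2): By M\"obius inversion and H\"older's inequality,
\[
\abs{h_q(b)}^4\ll X^\eps\sum_{d\mid q}\Bigl\lvert\sum_{y\le Y:\ d\mid y}c_y\,e(by^\ell/q)\Bigr\rvert^4.
\]
Extend the outer sum to all $d\le Y$, and apply \eqref{ALS} to the square of the inner sum.
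By the divisor bound, $y_1^\ell+y_2^\ell=y_3^\ell+y_4^\ell$ has $O((Y/d)^{2+\eps})$ solutions in positive multiples of $d$ up to $Y$.
Summing over $d$ proves the claim.
\end{proof}

\section{Contribution from terms coprime to the modulus}\label{coprime}

Removing common factors will shorten our sums, so we work in slightly greater generality.
Let $0\le s\le r$ be an integer, let $1\le W\le X^{1/2}$, and put $Z:=P^sW\le X$.
For coefficients bounded by $1$, and $a\in G_q$, let
\begin{equation}\label{Fq}
F_q(a):=\sum_{\substack{p_1,\dots,p_s\le P,\ w\le W:\\ \gcd(p_1\cdots p_sw,q)=1}}
u_1(p_1)\cdots u_s(p_s)\,v(w)\,e\bigl(a(p_1\cdots p_sw)^\ell/q\bigr).
\end{equation}
Throughout this section, $\frac12\le R\le X^{\ell/2}$ and
\[
\Sigma(R):=\sum_{q\sim R}\sum_{a\in G_q}\abs{F_q(a)}^4.
\]
Our first bound is a bilinear estimate in the style of the Bombieri--Vinogradov theorem.
It will be used for small $R$.

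\begin{proposition}\label{small}
We have $\Sigma(R)\ll X^\eps\bigl(Z^4+Z^3X^{1/2}+Z^2R(R^2+X)\bigr)$.
\end{proposition}

\begin{proof}
Put $U(\chi):=\prod_{j\le s}\sum_{p\le P}u_j(p)\chi(p)$ and $V(\chi):=\sum_{w\le W}v(w)\chi(w)$.
Then
\[
F_q(a)=\frac1{\varphi(q)}\sum_{\chi\bmod q}\tau(\bar\chi)\chi(a)\,U(\chi^\ell)V(\chi^\ell),
\]
where the Gauss sums satisfy $\abs{\tau(\bar\chi)}\le q^{1/2}$.
For $d\mid q$, let $F_{q,d}(a)$ be the part of this sum with $\cond(\chi^\ell)=d$.
Then $\abs{F_q}^4\ll X^\eps\sum_{d\mid q}\abs{F_{q,d}}^4$.

Write $q=dd'$.
By \eqref{induced}, the Cauchy--Schwarz inequality and \eqref{single},
\[
\max_{a\in G_q}\abs{F_{q,d}(a)}^2\ll X^\eps q^{-1}(d+P^s)(d+W)Z.
\]
By Parseval's identity on $G_q$,
\[
\sum_{a\in G_q}\abs{F_{q,d}(a)}^2\ll X^\eps\sideset{}{^*}\sum_{\psi\bmod d}\abs{U(\psi_{d'})V(\psi_{d'})}^2.
\]
Now restrict to $d\sim D$, where $\frac12\le D\le2R$.
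For fixed $d'$, the last expression sums over $d$ to $O(X^\eps(D^2+Z)Z)$, by \eqref{MLS}.
There are at most $2R/D$ values of $d'$, and $P^s,W\le X^{1/2}$.
So this range of $d$ contributes
\begin{align*}
&\ll X^\eps Z^2D^{-1}(D^2+DX^{1/2}+Z)(D^2+Z)\\
&\ll X^\eps Z^2(D^3+D^2X^{1/2}+DZ+ZX^{1/2}+Z^2)
\end{align*}
to $\Sigma(R)$.
Since $D^2X^{1/2}+DZ\ll D^3+DX$, the result follows on summing over dyadic $D$.
\end{proof}

For larger $R$, we separate some of the primes from the other variables.
Let $0\le t\le s$ be an integer, and put
\[
M:=P^t,\qquad Y:=Z/M.
\]
Collecting $p_{t+1},\dots,p_s,w$ into one variable $y\le Y$, we obtain
\begin{equation}\label{split}
F_q(a)=\sum_{\substack{p_1,\dots,p_t\le P:\\ \gcd(p_1\cdots p_t,q)=1}}u_1(p_1)\cdots u_t(p_t)\,h_q\bigl(a(p_1\cdots p_t)^\ell\bigr),
\end{equation}
with $h_q$ of the form \eqref{hq}.
The coefficients $c_y$ do not depend on $q$.

\begin{proposition}\label{key}
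Suppose that $\ell=3$, that $Y^3\le R^2$, and that $M\le(R/Y)^2$.
Then
\[
\Sigma(R)\ll X^\eps Z^2R\,\bigl(MZ+P^{1/2}M^{3/2}R\bigr).
\]
\end{proposition}

\begin{proof}
Note that $1\le Y\le R$.
For $q\sim R$, let $H_q$ be the restriction of $\abs{h_q}^2$ to $G_q$, and write
\[
H_q=\sum_{\chi\bmod q}\widehat H_q(\chi)\,\chi=H_q^\flat+H_q^\sharp,
\]
where $H_q^\flat$ is the part with $\cond(\chi^3)\le R/Y$.
For a function $\phi$ on $G_q$, define
\[
(T\phi)(a):=\sum_{\substack{1\le n_1,\dots,n_t\le P:\\ \gcd(n_1\cdots n_t,q)=1}}\phi\bigl(a(n_1\cdots n_t)^3\bigr).
\]
Then $\max\abs{T\phi}\le M\max\abs\phi$.
Also $T\chi=\Lambda(\chi^3)^t\chi$, where $\Lambda(\chi):=\sum_{n\le P}\chi(n)$.
By \eqref{split} and the Cauchy--Schwarz inequality,
\begin{equation}\label{majorant}
\abs{F_q}^2\le M\,TH_q\le M\abs{TH_q^\flat}+M\abs{TH_q^\sharp}.
\end{equation}

\emph{Step 1: small conductors.}
Let $d\mid q$ with $d\le R/Y$, and let $K$ be the kernel of $G_q\to G_d$.
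Then $\abs K\gg X^{-\eps}q/d$.
The conductor of $\chi^3$ divides $d$ exactly when $\chi^3$ is trivial on $K$.
Hence, for $b\in G_q$,
\[
\sum_{\chi:\ \cond(\chi^3)\mid d}\widehat H_q(\chi)\chi(b)
=\frac1{\abs K}\sum_{\kappa\in K}H_q(b\kappa^3)
\ll X^\eps\frac dq\sum_{b'\equiv b\bmod d}\abs{h_q(b')}^2
\ll X^\eps Y.
\]
Here we used $H_q\ge0$, the bound for the fibers of $\kappa\mapsto\kappa^3$, and Lemma~\ref{basic}(1).
By M\"obius inversion over the divisors of $d$, the same bound holds for the sum over $\cond(\chi^3)=d$.
Summing over $d$, we get $H_q^\flat\ll X^\eps Y$ pointwise.
Therefore
\begin{equation}\label{flat}
\max_{a\in G_q}\abs{TH_q^\flat(a)}\ll X^\eps MY=X^\eps Z.
\end{equation}

\emph{Step 2: large values.}
Let $\mathcal X_q$ be the set of $\chi\bmod q$ such that $\cond(\chi^3)>R/Y$ and $\abs{\Lambda(\chi^3)}>P^{3/4}$.
We claim that
\begin{equation}\label{large}
\sum_{q\sim R}\sum_{\chi\in\mathcal X_q}\abs{\Lambda(\chi^3)}^{2t}\ll X^\eps P^{1/2}M^{3/2}R.
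\end{equation}
Use \eqref{induced}, and restrict to $d\sim D$, where $R/Y\le D\le2R$.
Let $j\ge0$ be the least integer with $P^j\ge D^2$.
Then $P^j\le PD^2$ and $j\ll1$.
Moreover $j\ge t$, because $M\le(R/Y)^2\le D^2$.
For fixed $d'$, we apply \eqref{MLS} to $\Lambda^j$, which has length $P^j$ and coefficients at most $\tau_j(n)$.
This gives
\begin{align*}
\sum_{d\sim D}\ \sideset{}{^*}\sum_{\psi\bmod d}\abs{\Lambda(\psi_{d'})}^{2t}\,\bm 1_{\abs{\Lambda(\psi_{d'})}>P^{3/4}}
&\le P^{-3(j-t)/2}\sum_{d\sim D}\ \sideset{}{^*}\sum_{\psi\bmod d}\abs{\Lambda(\psi_{d'})}^{2j}\\
&\ll X^\eps M^{3/2}P^{j/2}\le X^\eps P^{1/2}M^{3/2}D.
\end{align*}
Summing over $d'\le2R/D$ and over dyadic $D$ proves \eqref{large}.

\emph{Step 3: large conductors.}
Since $H_q\ge0$, Lemma~\ref{basic}(1) with $d=1$ gives
\begin{equation}\label{sup}
\abs{\widehat H_q(\chi)}\le\frac1{\varphi(q)}\sum_{b\in G_q}H_q(b)\ll X^\eps Y.
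\end{equation}
Since $Y^3\le R^2$, Parseval's identity and Lemma~\ref{basic}(2) give
\begin{equation}\label{mass}
\sum_{q\sim R}\sum_{\chi\bmod q}\abs{\widehat H_q(\chi)}^2
=\sum_{q\sim R}\frac1{\varphi(q)}\sum_{b\in G_q}\abs{h_q(b)}^4\ll X^\eps RY^2.
\end{equation}
By Parseval's identity again,
\[
\sum_{a\in G_q}\abs{TH_q^\sharp(a)}^2
=\varphi(q)\sum_{\chi:\ \cond(\chi^3)>R/Y}\abs{\widehat H_q(\chi)}^2\abs{\Lambda(\chi^3)}^{2t}.
\]
For $\chi\in\mathcal X_q$ we use \eqref{large} and \eqref{sup}.
For the remaining $\chi$ in this sum we have $\abs{\Lambda(\chi^3)}^{2t}\le M^{3/2}$, and we use \eqref{mass}.
We obtain
\begin{equation}\label{sharp}
\sum_{q\sim R}\sum_{a\in G_q}\abs{TH_q^\sharp(a)}^2\ll X^\eps P^{1/2}M^{3/2}R^2Y^2.
\end{equation}

\emph{Step 4: conclusion.}
Multiply \eqref{majorant} by $\abs{F_q}^2$, and use
$M\abs{F_q}^2\abs{TH_q^\sharp}\le\frac12\abs{F_q}^4+\frac12M^2\abs{TH_q^\sharp}^2$.
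This gives
\[
\abs{F_q}^4\le2M\abs{TH_q^\flat}\,\abs{F_q}^2+M^2\abs{TH_q^\sharp}^2.
\]
Lemma~\ref{basic}(1), applied to $F_q$ itself with $d=1$, gives
\[
\sum_{q\sim R}\sum_{a\in G_q}\abs{F_q(a)}^2\ll X^\eps RZ(R+Z).
\]
By \eqref{flat}, \eqref{sharp} and $MY=Z$, it follows that
\[
\Sigma(R)\ll X^\eps\bigl(MZ^2R(R+Z)+P^{1/2}M^{3/2}R^2Z^2\bigr).
\]
This is the required bound, since $M\le M^{3/2}$.
\end{proof}

Put $\Omega(R):=X+\min(R^2,X^{\ell/2})$.

\begin{proposition}\label{all}
We have $\Sigma(R)\ll X^\eps P^2\bigl(Z^4+Z^3X^{1/2}+Z^2R\,\Omega(R)\bigr)$.
\end{proposition}

\begin{proof}
For $R\le X^{\ell/4}$, this follows from Proposition~\ref{small}.
Now suppose $R>X^{\ell/4}$, so that $W\le X^{1/2}\le R^{2/\ell}\le X$.
Choose the least $t\in[0,s]$ for which $Y=Z/P^t\le R^{2/\ell}$.
Then
\begin{equation}\label{Msize}
M\le X^{1/2},\qquad M\le PX/R^{2/\ell}.
\end{equation}

\emph{Case 1: $\ell=3$.}
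Here $(R/Y)^2\ge R^{2/3}\ge X^{1/2}\ge M$, so Proposition~\ref{key} applies.
By \eqref{Msize}, we have $MZ\le X^{3/2}$ and $P^{1/2}M^{3/2}R\le P^2X^{3/2}$.
Hence $\Sigma(R)\ll X^\eps P^2Z^2RX^{3/2}$.

\emph{Case 2: $\ell\ge4$.}
Here the rescaling argument of \cite{LZ,BW} suffices.
Multiplication by a unit permutes $G_q$.
So \eqref{split}, H\"older's inequality and Lemma~\ref{basic}(2) give
\[
\Sigma(R)\ll X^\eps M^4R^2Y^2=X^\eps Z^2R^2M^2.
\]
Since $X/R^{2/\ell}\ge1$, \eqref{Msize} gives $M^2\le P^2(X/R^{2/\ell})^{\ell/2}=P^2X^{\ell/2}/R$, as required.
\end{proof}

\section{Contribution from common factors}\label{common}

\begin{proof}[Proof of Theorem~\ref{moment}]
Fix $q\le Q$.
To each tuple $(w,p_1,\dots,p_r)$ in Definition~\ref{factorable}, attach the \emph{type} $\bm d=(d_0,\dots,d_r)$, where $d_0$ is the largest divisor of $w$ with $d_0\mid q^\infty$, and $d_j:=\gcd(p_j,q)$ for $j\ge1$.
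Put $d:=d_0\cdots d_r$.
Then $d\le X$ and $d\mid q^\infty$.
There are at most $X^\eps\prod_{p\mid q}(1-p^{-\eps})^{-1}\ll X^{2\eps}$ such $d$, and each comes from $O(X^\eps)$ types.

Consider one type, and write $q=q_0q'$ with $q_0:=\gcd(q,d^\ell)$.
Since $d\mid q^\infty$, an integer is coprime to $q$ if and only if it is coprime to both $d$ and $q'$.
So the tuples of type $\bm d$ contribute
\[
c_{\bm d}\,F^{\bm d}_{q'}(ad^\ell/q_0)
\]
to $f(a/q)$, where $\abs{c_{\bm d}}\le1$ and $F^{\bm d}_{q'}$ is a sum of the form \eqref{Fq}.
Its prime variables are the $p_j$ with $d_j=1$, with coefficients $u_j(p)\bm 1_{p\nmid d}$.
Its last variable runs up to $W=X^{1/2}/d_0$, with coefficients $v(d_0w)\bm 1_{\gcd(w,d)=1}$.
These data depend only on $\bm d$, and the length $Z$ is at most $X/d$.

The map $a\mapsto ad^\ell/q_0$ sends $G_q$ to $G_{q'}$, with fibers of size at most $q_0$.
By H\"older's inequality over the types, and then Proposition~\ref{all},
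\begin{align*}
\mathcal F(Q)
&\ll X^\eps\sum_{\bm d}\ \sum_{q_0\mid d^\ell:\ q_0\le Q}q_0\sum_{q'\le Q/q_0}\sum_{a\in G_{q'}}\abs{F_{q'}^{\bm d}(a)}^4\\
&\ll X^\eps P^2\sum_{d\le X}\biggl(\min(Q,d^\ell)\Bigl(\frac{X^4}{d^4}+\frac{X^{7/2}}{d^3}\Bigr)+\frac{X^2Q\,\Omega(Q)}{d^2}\biggr).
\end{align*}
Since $\min(Q,d^\ell)\le Q^{1-j/\ell}d^j$ for $j\in\{2,3\}$, we get
\[
\mathcal F(Q)\ll X^\eps P^2\bigl(X^4Q^{1-3/\ell}+X^{7/2}Q^{1-2/\ell}+X^3Q+X^2Q\min(Q^2,X^{\ell/2})\bigr).
\]
The second term is at most the first, because $Q\le X^{\ell/2}$.
The third term is at most the first if $Q\le X$, and at most the fourth if $Q\ge X$.
Finally, $P^2=X^{1/r}$.
\end{proof}

\section{Circle method ingredients}\label{circle}

Fix $k\in\{3,4,5\}$ and $r\ge100$, and put $\delta:=1/r$.
Let $A$ be large in terms of $r$, and put
\[
X_\ell:=A^{1/\ell},\qquad Q_0:=A^{1/(2k)-2\delta},\qquad Q_1:=A^{1/2-\delta}.
\]
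Fix a smooth function $\omega\colon\RR\to[0,1]$ that is positive on $(\frac12,2)$ and zero elsewhere.

Let $(\ell_1,\ell_2):=(3,k)$ and $P_i:=X_{\ell_i}^{1/(2r)}$.
By the prime number theorem, we may choose $2r$ pairwise disjoint sets of primes
\[
\mathcal P_{i,j}\subseteq(P_i/2,P_i],\qquad\abs{\mathcal P_{i,j}}\gg P_i/\log A\qquad(i\in\{1,2\},\ 1\le j\le r).
\]
Let $\mathcal M_i$ be the set of products $p_1\cdots p_r$ with $p_j\in\mathcal P_{i,j}$.
Each $m\in\mathcal M_i$ satisfies $2^{-r}X_{\ell_i}^{1/2}<m\le X_{\ell_i}^{1/2}$.
Define
\[
f_0(\alpha):=\sum_{x\in\ZZ}\omega(x/X_2)e(\alpha x^2),\qquad
f_i(\alpha):=\sum_{m\in\mathcal M_i}\sum_{w\in\ZZ}\omega(mw/X_{\ell_i})\,e\bigl(\alpha(mw)^{\ell_i}\bigr).
\]
For a measurable set $\mathfrak B\subseteq\RR/\ZZ$, let
\[
\mathcal R(n;\mathfrak B):=\int_{\mathfrak B}f_0(\alpha)f_1(\alpha)f_2(\alpha)e(-n\alpha)\,d\alpha.
\]
By orthogonality and the divisor bound,
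\begin{equation}\label{count}
0\le\mathcal R(n;\RR/\ZZ)\ll A^\eps\nu_k(n).
\end{equation}

For $Q\le Q_1$, let $\MM(Q)\subseteq\RR/\ZZ$ be the union of the arcs
\[
\{a/q+\gamma/A:\ \abs\gamma\le A^\delta\}\qquad(q\le Q,\ a\in G_q).
\]
These are disjoint, since $2A^{\delta-1}<Q_1^{-2}$.
Our major arcs are $\MM:=\MM(Q_0)$, and the minor arcs $\mathfrak m$ form the complement of $\MM$.
Put
\[
S_\ell(b,q):=\sum_{x\bmod q}e(bx^\ell/q),\qquad I_\ell(\gamma):=\int_\RR\omega(t)e(\gamma t^\ell)\,dt.
\]
Since $\omega$ vanishes near $0$, we have $I_\ell(\gamma)\ll_j(1+\abs\gamma)^{-j}$ for every $j\ge0$.

\begin{lemma}\label{poisson}
Let $2\le\ell\le5$, let $m,q\ge1$ be integers, and let $\alpha=a/q+\gamma/A$ with $a\in\ZZ$.
If $X_\ell/(mq)\ge A^\delta\max(1,\abs\gamma)$, then
\[
\sum_{w\in\ZZ}\omega(mw/X_\ell)\,e\bigl(\alpha(mw)^\ell\bigr)=\frac{X_\ell}{mq}S_\ell(am^\ell,q)I_\ell(\gamma)+O(A^{-10}).
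\]
\end{lemma}

\begin{proof}
Apply Poisson summation in residue classes modulo $q$.
The zero frequency gives the main term.
A frequency $c\ne0$ contributes at most
\[
X_\ell\,\Bigl\lvert\int_\RR\omega(t)e(\gamma t^\ell)\,e\bigl(-cX_\ell t/(mq)\bigr)\,dt\Bigr\rvert\ll_jX_\ell(\abs cA^\delta)^{-j},
\]
by $j$ integrations by parts.
Take $j$ large.
\end{proof}

\begin{lemma}\label{square}
On an arc of $\MM(Q_1)$ with denominator $q$, we have $f_0(\alpha)\ll A^{1/2+\eps}q^{-1/2}$.
Outside $\MM(Q_1)$, we have $f_0(\alpha)\ll A^{1/4+\delta}$.
\end{lemma}

\begin{proof}
If $a\in G_q$, $q\le A$ and $\abs{\alpha-a/q}\le q^{-2}$, then Weyl's inequality \cite[Lemma~2.4]{V97} and partial summation give
\begin{equation}\label{weyl}
f_0(\alpha)\ll A^\eps(A^{1/2}q^{-1/2}+A^{1/4}+q^{1/2}).
\end{equation}
This proves the first claim.
Now let $\alpha\notin\MM(Q_1)$.
By Dirichlet's theorem, $\alpha=a/q+\gamma/A$ with $a\in G_q$, $q\le A^{1/2+\delta}$ and $\abs\gamma\le A^{1/2-\delta}/q$.
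If $q>Q_1$, then \eqref{weyl} suffices.
If $q\le Q_1$, then $\abs\gamma>A^\delta$, and Lemma~\ref{poisson} applies with $\ell=2$ and $m=1$.
The decay of $I_2$ then gives $f_0(\alpha)\ll1$.
\end{proof}

\section{Contribution from the minor arcs}\label{minor}

We now show that the minor arc variance is no larger than the diagonal, up to a factor $A^{O(\delta)}$.

\begin{theorem}\label{variance}
We have $\int_{\mathfrak m}\abs{f_0f_1f_2}^2\,d\alpha\ll A^{1+\theta+13\delta}$.
\end{theorem}

Put $b_\ell(Q):=(A^2/Q^3)^{1/\ell}+\min(Q^2,A^{1/2})$.

\begin{lemma}\label{twist}
Let $i\in\{1,2\}$ and $\ell=\ell_i$.
If $1\le Q\le A^{1/2}$ and $\abs\gamma\le A^\delta$, then
\[
\sum_{q\le Q}\sum_{a\in G_q}\abs{f_i(a/q+\gamma/A)}^4\ll A^{9\delta}QX_\ell^2\,b_\ell(Q).
\]
\end{lemma}

\begin{proof}
By Mellin inversion, $\omega(t)e(\gamma t^\ell)=\int_\RR\Phi(\xi)\,e(\xi\log t)\,d\xi$ for $t>0$.
Two integrations by parts show that $\int_\RR\abs\Phi\ll A^{2\delta}$.
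Only terms with $1\le w\le4^rX_\ell^{1/2}$ occur in $f_i$.
Hence
\[
f_i(a/q+\gamma/A)=\int_\RR\Phi(\xi)\,e(-\xi\log X_\ell)\,f^{(\xi)}(a/q)\,d\xi,
\]
where $f^{(\xi)}$ is the factorable Weyl sum with $P=4P_i$, length $16^rX_\ell$, and coefficients
\[
u_j(p)=e(\xi\log p)\bm 1_{p\in\mathcal P_{i,j}},\qquad v(w)=e(\xi\log w).
\]
Now apply Minkowski's inequality and Theorem~\ref{moment}.
\end{proof}

\begin{lemma}\label{numerics}
If $Q\ge Q_0$, then $b_3(Q)b_k(Q)\ll A^{1+4\delta}$.
\end{lemma}

\begin{proof}
If $Q\ge A^{1/6}$, then $A^2/Q^3\le A^{3/2}$, so both factors are $O(A^{1/2})$.
If $Q_0\le Q\le A^{1/6}$, then $b_3(Q)\ll A^{2/3}/Q$, and so
\[
b_3(Q)b_k(Q)\ll A^{2/3}Q+(A^2/Q_0^3)^{1/3+1/k}\le A+A^{(2-3/(2k))(1/3+1/k)+4\delta}.
\]
For $k=3,4,5$, the product $(2-\frac3{2k})(\frac13+\frac1k)$ equals $1$, $\frac{91}{96}$, $\frac{68}{75}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{variance}]
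The divisor bound gives $\int_0^1\abs{f_i}^4\ll X_{\ell_i}^{2+\eps}$ for $i\in\{1,2\}$.
By Lemma~\ref{square} and the Cauchy--Schwarz inequality, the complement of $\MM(Q_1)$ contributes
\[
\ll A^{1/2+2\delta+\eps}X_3X_k=A^{1+\theta+2\delta+\eps}.
\]
It remains to treat the arcs with $Q_0<q\le Q_1$.
Consider those with $Q/2<q\le Q$, where $Q_0\le Q\le Q_1$.
On them, $\abs{f_0}^2\ll A^{1+\eps}/Q$.
For each $\gamma$, apply the Cauchy--Schwarz inequality over $q$ and $a$, followed by Lemmas~\ref{twist} and~\ref{numerics}.
Integrating over $\gamma$, we find that these arcs contribute
\[
\ll\frac{A^{1+\eps}}Q\cdot A^{\delta-1}\cdot A^{9\delta}QX_3X_k\cdot A^{1/2+2\delta}=A^{1+\theta+12\delta+\eps}.
\]
Summing over dyadic $Q$ completes the proof.
\end{proof}

\section{Contribution from the major arcs}\label{major}

In this section, $n\sim A$.
Our goal is the following lower bound.

\begin{theorem}\label{majorthm}
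For all but $O(A^{5/6+2\delta})$ integers $n\sim A$, we have $\mathcal R(n;\MM)\gg A^{\theta-\eps}$.
\end{theorem}

Let $\bm m=(m_1,m_2)$ be either $(1,1)$ or an element of $\mathcal M:=\mathcal M_1\times\mathcal M_2$.
Put $m:=m_1m_2$, which is square-free.
Define
\begin{align*}
C_{\bm m}(q,n)&:=q^{-3}\sum_{a\in G_q}S_2(a,q)S_3(am_1^3,q)S_k(am_2^k,q)\,e(-an/q),\\
\Sing_{\bm m}(n)&:=\sum_{q\le Q_0}C_{\bm m}(q,n).
\end{align*}
We omit the subscript when $\bm m=(1,1)$.
As usual, $C_{\bm m}(q,n)$ is real and multiplicative in $q$.
It equals $C(q,n)$ if $\gcd(q,m)=1$.

By the choice of $Q_0$, Lemma~\ref{poisson} applies on $\MM$ to $f_0$ and to each inner sum in $f_1$ and $f_2$.
Using the decay of $I_\ell$ to complete the integral over $\gamma$, we get
\begin{equation}\label{mainterm}
\mathcal R(n;\MM)=A^\theta J(n/A)\sum_{\bm m\in\mathcal M}\frac{\Sing_{\bm m}(n)}m+O(1),
\end{equation}
where $J(t):=\int_\RR I_2(\gamma)I_3(\gamma)I_k(\gamma)e(-\gamma t)\,d\gamma$.
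By Fourier inversion, $J$ is the convolution of the three functions $\ell^{-1}u^{1/\ell-1}\omega(u^{1/\ell})\bm 1_{u>0}$ with $\ell=2,3,k$.
These are smooth, nonnegative, and positive on $(2^{-\ell},2^\ell)$.
Hence $J(t)\asymp1$ on $[1,2]$.

\begin{lemma}\label{local}
The following hold.
\begin{enumerate}
\item We have $C_{\bm m}(q,n)\ll q^{-\theta}\gcd(q,m)$.
\item For $l\ge1$, we have $C_{\bm m}(p^l,n)=0$ unless $p^{l-1}\mid120n$.
\item We have $C(p,n)\ll p^{-1}$. If $p\nmid n$, then $C_{\bm m}(p,n)\ll p^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): This follows from $S_\ell(b,q)\ll q^{1-1/\ell}\gcd(b,q)^{1/\ell}$; see \cite[Theorem~4.2]{V97}.

(2): Let $j:=v_p(120)+1$. We may assume $l>j$.
The product of the three sums $S_\ell$ is unchanged when $a$ is multiplied by the $60$th power of a unit.
Every unit congruent to $1$ modulo $p^j$ is such a power modulo $p^l$.
So the product depends only on $a\bmod p^j$, and the sum over $a$ vanishes unless $p^{l-j}\mid n$.

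(3): We may assume $p>5$.
For $p\nmid a$, we have $S_\ell(a,p)=\sum_\chi\bar\chi(a)\tau(\chi)$, where $\chi$ runs over the nonprincipal characters modulo $p$ with $\chi^\ell$ principal.
The product of characters of orders $2$ and $3$ has order $6$, and $6\nmid k$.
So in $C(p,n)$, the product of the three characters is never principal.
Each resulting sum over $a$ therefore has modulus at most $p^{1/2}$, and $C(p,n)\ll p^{-3}p^{3/2}p^{1/2}$.
If $p\mid m$, then exactly one of the three sums $S_\ell$ equals $p$.
For $p\nmid n$, expanding the other two gives $C_{\bm m}(p,n)\ll p^{-3}\cdot p\cdot p\cdot p^{1/2}$.
\end{proof}

By Lemma~\ref{local}(2), a square-full $q$ with $C(q,n)\ne0$ divides $(120n)^2$.
So Lemma~\ref{local} gives, for $t\ge1$,
\begin{equation}\label{absolute}
\sum_{q\ge t:\ q\text{ square-full}}\abs{C(q,n)}\ll A^\eps t^{-\theta},\qquad
\prod_{p\le A}(1+\abs{C(p,n)})\ll A^\eps.
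\end{equation}
In particular, $\sum_{q\le Q_0}\abs{C(q,n)}\ll A^\eps$.

We first remove the dependence on $\bm m$.
Put $\mathcal L:=\sum_{\bm m\in\mathcal M}1/m$, so that $\mathcal L\gg(\log A)^{-2r}$.

\begin{lemma}\label{compare}
For every $n\sim A$, we have
\[
\sum_{\bm m\in\mathcal M}\frac{\abs{\Sing_{\bm m}(n)-\Sing(n)}}m\ll\mathcal LA^\eps P_2^{-\theta}.
\]
\end{lemma}

\begin{proof}
Let $\lambda(p):=cp^{-1/2}$ if $p\nmid n$, and $\lambda(p):=cp^{1-\theta}$ if $p\mid n$, with $c$ a large constant.
By Lemma~\ref{local}, for $p\mid m$ we have
\[
\sum_{l\ge1}\bigl(\abs{C_{\bm m}(p^l,n)}+\abs{C(p^l,n)}\bigr)\le\lambda(p).
\]
Only moduli sharing a factor with $m$ contribute to $\Sing_{\bm m}(n)-\Sing(n)$.
By multiplicativity,
\[
\Sing_{\bm m}(n)-\Sing(n)\ll A^\eps\Bigl(\prod_{p\mid m}(1+\lambda(p))-1\Bigr).
\]
Under the probability weights $1/(\mathcal Lm)$, the $2r$ prime factors of $m$ are independent.
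Each element of $\mathcal P_{i,j}$ has probability $O(P_i^{-1}\log A)$, and only $O(1)$ of these elements divide $n$.
So the mean of $\lambda$ over $\mathcal P_{i,j}$ is $O(P_i^{-\theta}\log A)$.
Since $P_1\ge P_2$, the lemma follows.
\end{proof}

Next we compare $\Sing(n)$ with a finite Euler product, following the general plan of \cite{V80} and \cite[Chapter~8]{V97}.
Put $B:=A^{\delta/40}$.

\begin{lemma}\label{moments}
Let $Q\ge B$, and let $\mathcal Q$ be any set of square-free integers in $(Q,A^{1/4}]$.
Then $\sum_{q\in\mathcal Q}C(q,n)\ll Q^{-\delta}$ for all but $O(A^{5/6+\delta})$ integers $n\sim A$.
\end{lemma}

\begin{proof}
First suppose that $\mathcal Q$ is a nonempty subset of $(Q,2Q]$.
Let $j$ be the least positive integer with $Q^j\ge A^{1/6}$.
Then $j\ll1$ and $Q^j\le A^{1/3}$.

For $q_1,\dots,q_{2j}\in\mathcal Q$, the function $n\mapsto\prod_iC(q_i,n)$ is $O(A^\eps Q^{-2j})$, by Lemma~\ref{local}(3), and has period $O(Q^{2j})$.
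Each function $n\mapsto C(p,n)$ has period $p$ and mean zero.
By the Chinese remainder theorem, the product has mean zero unless $q_1\cdots q_{2j}$ is square-full.
The latter occurs for $O(Q^{j+\eps})$ tuples.
Therefore
\[
\sum_{n\sim A}\Bigl\lvert\sum_{q\in\mathcal Q}C(q,n)\Bigr\rvert^{2j}\ll A^\eps(AQ^{-j}+Q^{2j})\ll A^{1+\eps}Q^{-j}.
\]
So the inner sum exceeds $Q^{-\delta}$ in modulus for
\[
\ll A^{1+\eps}Q^{-j(1-2\delta)}\le A^{5/6+\delta/3+\eps}
\]
values of $n$.
The general case follows by dyadic decomposition.
\end{proof}

Let $\sigma_p(n):=\sum_{l\ge0}C(p^l,n)$.
This is a finite sum, by Lemma~\ref{local}(2).

\begin{lemma}\label{euler}
For all but $O(A^{5/6+2\delta})$ integers $n\sim A$, we have
\[
\Sing(n)=\prod_{p\le B}\sigma_p(n)+O(A^\eps B^{-\delta}).
\]
\end{lemma}

\begin{proof}
Call $q$ \emph{smooth} if all its prime factors are at most $B$.
Then
\begin{equation}\label{difference}
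\Sing(n)-\prod_{p\le B}\sigma_p(n)=\sum_{q\le Q_0:\ q\text{ not smooth}}C(q,n)-\sum_{q>Q_0:\ q\text{ smooth}}C(q,n).
\end{equation}
Write $q=q_1q_2$, with $q_1$ square-free, $q_2$ square-full, and $\gcd(q_1,q_2)=1$.
By \eqref{absolute}, the terms with $q_2>B$ contribute $O(A^\eps B^{-\theta})$.
This is acceptable, since $\delta<\theta$.
Now fix $q_2\le B$.

In the first sum in \eqref{difference}, $q_1$ runs over a subset of $(B,Q_0]$ that does not depend on $n$.
By Lemma~\ref{moments}, the sum of $C(q_1,n)$ is $O(B^{-\delta})$ outside an exceptional set.

In the second sum, $q_1$ exceeds $Q':=Q_0/q_2\ge A^{1/20}$.
List the prime factors of $q_1$ in increasing order.
Let $q'$ be the shortest initial product exceeding $Q'$, and let $p$ be its largest prime factor.
For given $p$, the possible $q'$ form a set $\mathcal Q_p\subseteq(Q',BQ']\subseteq(Q',A^{1/4}]$ that does not depend on $n$.
The sum of $C(q_1,n)$ equals
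\[
\sum_{p\le B}\Bigl(\sum_{q'\in\mathcal Q_p}C(q',n)\Bigr)\prod_{p<p'\le B:\ p'\nmid q_2}(1+C(p',n)).
\]
By Lemma~\ref{moments} and \eqref{absolute}, this is $\ll A^\eps B(Q')^{-\delta}\le A^\eps B^{-1}$ outside at most $B$ exceptional sets.

Finally, multiply by $C(q_2,n)$ and sum over $q_2$, using \eqref{absolute}.
In all we have used Lemma~\ref{moments} $O(B^2)$ times, and $B^2\le A^\delta$.
\end{proof}

\begin{lemma}\label{positive}
For every $n\sim A$, we have $\prod_{p\le B}\sigma_p(n)\gg A^{-\eps}$.
\end{lemma}

\begin{proof}
By orthogonality, $p^{2l}\sum_{0\le j\le l}C(p^j,n)$ is the number of solutions of $x^2+y^3+z^k\equiv n\bmod p^l$.
By Hensel's lemma, $p^2\sigma_p(n)$ is at least the number of nonsingular solutions modulo $p$.

There is always such a solution.
For $p=2$, take $(x,y,z)=(n-1,1,0)$.
For odd $p$, apply the Cauchy--Davenport theorem to the nonzero squares, the cubes and the $k$th powers.
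Their sumset has at least $\min(p,(1+\theta)(p-1))>p-1$ elements, so there is a solution with $p\nmid x$.
Thus $\sigma_p(n)\ge p^{-2}$ for all $p$.

For $p>5$, only the origin can be singular.
Hence $\sigma_p(n)\ge1+C(p,n)-p^{-2}\ge1-O(1/p)$.
The product is therefore $\gg(\log A)^{-O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{majorthm}]
Both $B$ and $P_2$ are fixed positive powers of $A$.
By Lemmas~\ref{euler} and~\ref{positive}, we have $\Sing(n)\gg A^{-\eps}$ for all but $O(A^{5/6+2\delta})$ integers $n\sim A$.
For these $n$, Lemma~\ref{compare} shows that the sum over $\bm m$ in \eqref{mainterm} is $\gg A^{-\eps}$.
\end{proof}

\section{Proof of the main result}\label{finish}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eps_0>0$, and choose $r\ge100$ so that $\delta=1/r$ satisfies $15\delta\le\eps_0$.
By Bessel's inequality and Theorem~\ref{variance},
\[
\sum_{n\sim A}\abs{\mathcal R(n;\mathfrak m)}^2\ll A^{1+\theta+13\delta}.
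\]
Hence $\abs{\mathcal R(n;\mathfrak m)}\le A^{\theta-\delta}$ for all but $O(A^{1-\theta+15\delta})$ integers $n\sim A$.
Since $\frac56\le1-\theta$, the exceptional set in Theorem~\ref{majorthm} obeys the same bound.

For every other $n\sim A$, we have $\mathcal R(n;\RR/\ZZ)\gg A^{\theta-\eps}$.
By \eqref{count}, it follows that $\nu_k(n)\ge n^{\theta-\eps_0}$, once $A$ is large in terms of $\eps_0$.
Summing over dyadic ranges, we find that this inequality fails for only $O_{\eps_0}(A^{1-\theta+\eps_0})$ positive integers $n\le A$.
\end{proof}

\end{document}
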